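\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[The explosion threshold]{The explosion threshold for stochastic reaction diffusion equations with superlinear noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
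\subjclass[2020]{60H15, 35K57, 35B44}

\begin{abstract}
We determine exactly when the nonnegative solutions of
\[ du=(\Delta u-\lambda u^\beta)\,dt+u^\gamma\,dW \]
on a bounded domain in $\R^d$, with Dirichlet boundary conditions, explode with positive probability. The noise is white in time and has spatial covariance $|x-y|^{-\alpha}$, or is space-time white with $\alpha=d=1$. Explosion occurs if and only if $\gamma>1+\frac{2-\alpha}{2d}$ and either $\beta<\beta_c:=1+\frac{4(\gamma-1)}{2-\alpha}$, or $\beta=\beta_c$ and $\lambda$ is strictly less than a constant $\lambda_c\in(0,\infty)$ which does not depend on the domain.

For elliptic operators with measurable coefficients and general nonlinearities we prove global existence up to and including the critical growth of the noise coefficient, and we show that the exponent cannot be increased. Taking $\lambda=0$ settles a conjecture of Salins and Zhang.
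\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the coefficient $g$ in the stochastic reaction diffusion equation
\begin{equation}\label{SRD}\tag{SRD}
\begin{aligned}
du(t)&=(Au(t)+f(u(t)))\,dt+g(u(t))\,dW(t),\\
u(0)&=\xi,
\end{aligned}
\end{equation}
may grow before a dissipative reaction term $f$ no longer prevents explosion. Here $A$ is a second order elliptic operator on a bounded domain in $\R^d$. The noise $W$ has spatial covariance $|x-y|^{-\alpha}$, or is space-time white, in which case we put $\alpha=d=1$. Our starting point is the theorem of Kunze and van Neerven \cite{KvN}, which extends results of Brze\'zniak and G\c{a}tarek \cite{BG} and Cerrai \cite{Ce}. It gives global existence for general uniformly elliptic $A$ when $f$ is polynomially dissipative and $g$ has linear growth.

To describe the answer, consider $A=\Delta$, $f(u)=-\lambda u^\beta$ and $g(u)=u^\gamma$ with $\gamma>1$, and put
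\begin{equation}\label{exps}
\kappa:=\frac{2-\alpha}{4},\qquad \beta_c:=1+\frac{\gamma-1}{\kappa},\qquad \gamma_c:=1+\frac{2\kappa}{d},\qquad b:=\frac{2}{\beta_c-1}.
\end{equation}
For space-time white noise, $\beta_c=4\gamma-3$ and $\gamma_c=\frac32$. When $\beta=\beta_c$ the equation is invariant under $u\mapsto r^bu(r^2t,rx)$. A peak of width $r$ and height $r^{-b}$ has mass $r^{d-b}$, and this tends to $0$ with $r$ precisely when $\gamma>\gamma_c$. Our main result, Theorem \ref{t.main}, states that for $\lambda>0$ and Dirichlet boundary conditions, a nonzero nonnegative solution explodes with positive probability if and only if
\[
\gamma>\gamma_c\quad\text{and}\quad\big(\,\beta<\beta_c,\ \text{ or }\ \beta=\beta_c\text{ and }\lambda<\lambda_c\,\big),
\]
where $0<\lambda_c=\lambda_c(d,\alpha,\gamma)<\infty$. Thus there is a phase transition in the coefficient $\lambda$ on the critical line, and at the transition point itself all solutions are global.

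Two parts of this picture were known. First, Salins \cite{Sa22} proved global existence in the open region $\beta>\beta_c$, for operators with $C^1$ leading coefficients and a spectrally defined class of noises; see Han and Yi \cite{HY} for a related result on $\R^d$. Critical growth has been reached for trace class noise, where energy estimates are available \cite{AV}, and in the local theory for rough noise \cite{AGV}. Second, for $f=0$ and space-time white noise, solutions are global if $\gamma<\frac32$ (Mueller \cite{Mu91}) or $\gamma=\frac32$ (Salins \cite{Sa25}), and they can explode if $\gamma>\frac32$ (Mueller \cite{Mu00}, after Mueller and Sowers \cite{MS}). For coloured noise, global existence was proved by Franzova \cite{Fr} for $\gamma<\gamma_c$ and by Salins and Zhang \cite{SZ25} for $\gamma\le\gamma_c$. The latter authors conjectured that $\gamma_c$ is the threshold for explosion. The explosion results of \cite{SZ26} concern reaction terms of the opposite sign. To our knowledge, for these noises the critical line with $\gamma>\gamma_c$ had not been treated, the condition in \cite{Sa22} was not known to be sharp, and the conjecture in \cite{SZ25} was open.

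After some estimates in Section \ref{s.prelim}, we prove in Section \ref{s.global} that solutions are global when $\beta=\beta_c$ and $\lambda$ is large. This holds for signed solutions and measurable coefficients, and no upper bound on $|f|$ is needed. In Section \ref{s.expl} we prove explosion for $\gamma>\gamma_c$ and $\beta<\beta_c$, again for measurable coefficients. Instead of the branching construction of \cite{MS,Mu00}, we show that a global solution would have to lose expected mass and also to conserve it. Section \ref{s.threshold} contains the proof of the main result. Its central step is that explosion persists under small perturbations of the reaction term. In Section \ref{s.1d} we return to the one-dimensional equation of \cite{KvN}.

Throughout, $(\Omega,\F,\P)$ carries a filtration $(\F_t)$ satisfying the usual conditions, $\|\cdot\|$ is the supremum norm, $\gamma>1$, and the notation \eqref{exps} is in force. We write $D(y,r)$ for the open ball in $\R^d$ and $D_r:=D(0,r)$.

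\section{Stochastic convolutions and level sets}\label{s.prelim}

Let $\OO\subseteq\R^d$ be a bounded Lipschitz domain, let $B$ be $C_0(\OO)$ or $C(\overline\OO)$, and fix $0<T<\infty$. The following assumptions are in place throughout the paper.

\begin{itemize}
\item[(W)] $W$ is a cylindrical Brownian motion in $H$. Either $0<\alpha<\min\{2,d\}$ and $H$ is the completion of $C_c^\infty(\R^d)$ in the norm given by
\[ \|v\|_H^2=\iint v(x)v(y)|x-y|^{-\alpha}\,dx\,dy, \]
or $\alpha=d=1$ and $H=L^2(\R)$.
\item[(A)] $A$ generates a strongly continuous semigroup $S$ on $B$ with an integral kernel $k$ such that, for $0<t\le T$, $x\in\overline\OO$ and $y\in\OO$,
\[ 0\le k_t(x,y)\le Kt^{-d/2}e^{-|x-y|^2/(Kt)},\qquad \int_\OO k_t(x,y)\,dy\le1. \]
\end{itemize}
Condition (A) holds, with a symmetric kernel, for $A=\operatorname{div}(a\nabla)$ with Dirichlet or Neumann boundary conditions, where $a$ is bounded, measurable, symmetric and uniformly elliptic; see \cite{AB,Da,Ni}. For the Dirichlet Laplacian, $K$ can be taken to depend only on $d$. We let $S(t)$ act on $L^q(\OO)$ through its kernel. It is bounded there, uniformly for $t\le T$, and for $q<\infty$ it maps $L^q(\OO)$ into $B$ with norm $\lesssim t^{-d/(2q)}$. Unless stated otherwise, implied constants depend only on $d,\alpha,\gamma,K$ and the integrability exponents in use.

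\begin{lem}\label{l.H}
Let $v,\rho\ge0$ be bounded measurable functions on $\OO$, and put $q_0:=2\gamma-1+\alpha/d$. Then:
\begin{enumerate}
\item $\|k_t(x,\cdot)v\|_H^2\lesssim t^{-\alpha/2}\,[S(t)v^2](x)$;
\item $\|k_t(x,\cdot)v^\gamma\|_H^2\gtrsim t^{-\alpha/2}\,([S(t)v](x))^{2\gamma}$;
\item $\|\rho v^\gamma\|_H^2\lesssim\|\rho\|^{\alpha/d}\big(\int\rho v\big)^{1-\alpha/d}\int\rho v^{q_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
For white noise, (1) and (3) are immediate. In the other case we use
\begin{equation}\label{riesz}
\int|\psi(y')||y-y'|^{-\alpha}\,dy'\lesssim\|\psi\|^{\alpha/d}\|\psi\|_{L^1}^{1-\alpha/d},
\end{equation}
which follows by splitting the integral at the optimal radius. For (1), use $2v(y)v(y')\le v(y)^2+v(y')^2$ and take $\psi=k_t(x,\cdot)$. For (3), by symmetry it suffices to integrate over $\{v(y')\le v(y)\}$. There $v(y')^\gamma\le v(y)^{\gamma-1}v(y')$, and we take $\psi=\rho v\one_{\{v\le v(y)\}}$.

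For (2), let $k=k_t(x,\cdot)$ and $w(y)=(1+|x-y|/\sqrt t)^{-\alpha}$. Then
\[ \|kv^\gamma\|_H^2\gtrsim t^{-\alpha/2}\Big(\int kwv^\gamma\Big)^2. \]
For white noise this is the Cauchy--Schwarz inequality, and otherwise it follows from $|y-y'|^{-\alpha}\ge t^{-\alpha/2}w(y)w(y')$. By H\"older's inequality and the Gaussian bound,
\[ \Big(\int kv\Big)^\gamma\le\Big(\int kw^{-1/(\gamma-1)}\Big)^{\gamma-1}\int kwv^\gamma\lesssim\int kwv^\gamma.\qedhere\]
\end{proof}

Let $\|\cdot\|_p$ be the norm of $L^p(\Omega\times(0,T)\times\OO)$. For a weight $w\ge0$ and a bounded predictable field $\phi$ put
\[ Z[w,\phi](t,x):=\int_0^t\!\int_\OO w(t-s)k_{t-s}(x,y)\phi(s,y)\,W(ds,dy). \]
Let $Z^*[w,\phi](t,x)$ be the supremum of the modulus of this integral as its upper limit ranges over $[0,t]$, the integrand being fixed. The Burkholder--Davis--Gundy inequality, Lemma \ref{l.H}(1) and Young's inequality give
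\begin{equation}\label{Lp}
\|Z^*[w,\phi]\|_p\lesssim\Big(\int_0^Tw(s)^2s^{-\alpha/2}\,ds\Big)^{1/2}\|\phi\|_p,\qquad 2\le p<\infty.
\end{equation}
For $w=\one_{(0,s)}$ the first factor is $\lesssim s^\kappa$. For $w(s)=e^{-\mu s}$ we write $Z_\mu\phi:=Z[w,\phi]$. A continuous function $h\ge0$ is called \emph{$\mu$-excessive} if $e^{-\mu\delta}S(\delta)h(t)\le h(t+\delta)$ for all $t\ge0$ and $\delta>0$ for which both sides are defined.

\begin{lem}\label{l.Z}
Let $\mu>0$.
\begin{enumerate}
\item If $p>2/\kappa$, there is a random $\mu$-excessive $h\ge|Z_\mu\phi|$ with $\|h\|_p\lesssim\mu^{-\kappa}\|\phi\|_p$.
\item If $p>(d+2)/\kappa$, then
\begin{align*}
\E\sup_{t\le T}\|Z_\mu\phi(t)\|^p&\lesssim\mu^{(d+2)/2-\kappa p}\|\phi\|_p^p,\\
\E\sup_{t\le T}\|Z_0\phi(t)\|^p&\lesssim T^{\kappa p-(d+2)/2}\|\phi\|_p^p.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=\kappa/2$ and $Y=Z[s^{-\theta}e^{-\mu s},\phi]$. By \eqref{Lp}, $\|Y\|_p\lesssim\mu^{\theta-\kappa}\|\phi\|_p$, and $\|Y\|_q<\infty$ for all finite $q$. The factorisation formula \cite[Section 5.3]{DPZ} reads
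\[ Z_\mu\phi(t)=\frac{\sin\pi\theta}{\pi}\int_0^ts^{\theta-1}e^{-\mu s}S(s)Y(t-s)\,ds. \]
Since $\theta>1/p$, the inequalities of H\"older and Jensen give
\[ |Z_\mu\phi(t)|\le h(t):=C\mu^{1/p-\theta}\Big(\int_0^te^{-\mu s}S(s)|Y(t-s)|^p\,ds\Big)^{1/p}. \]
The integral is continuous because $S(s)$ maps $L^q$ into $B$, and it is $\mu$-excessive by the semigroup property. By Jensen's inequality, $S(\delta)h(t)\le e^{\mu\delta/p}h(t+\delta)$. Also $\|h\|_p\lesssim\mu^{-\theta}\|Y\|_p$. This proves (1).

For (2), insert $\|S(s)\|_{L^p\to B}\lesssim s^{-d/(2p)}$ in the factorisation formula and apply H\"older's inequality in $s$, using $\theta>(d+2)/(2p)$. When $\mu=0$, the powers of $\mu$ are replaced by the same powers of $1/T$.
\end{proof}

We allow $f=f(t,\omega,x,z)$ and $g=g(t,\omega,x,z)$ to be predictable. They are always assumed to be bounded at $z=0$ and locally Lipschitz in $z$, uniformly in the other variables. By Lemma \ref{l.Z}(2), Picard iteration and truncation, \eqref{SRD} has a unique maximal mild solution with continuous paths in $B$, for every $\F_0$-measurable $B$-valued $\xi$. Put
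\[ \tau_n:=\inf\{t\le T:\|u(t)\|\ge n\},\qquad\tau:=\lim_{n\to\infty}\tau_n,\qquad\inf\emptyset:=\infty. \]
The solution \emph{explodes} on $\{\tau<\infty\}$ and is \emph{global} if $\tau=\infty$ almost surely. For nonnegative solutions we set $u(t)\equiv+\infty$ for $t\ge\tau$.

The next lemma is the device of splitting at a level which is familiar from the Marcinkiewicz interpolation theorem.

\begin{lem}\label{l.absorb}
Let $p>1$ and $\Theta(z):=\min\{z^{\gamma(p-1)},z^{\gamma(p+1)}\}$. There is $\delta_0=\delta_0(p,\gamma)>0$ with the following property. If $\nu$ is a finite measure, $U\ge0$ is bounded and measurable, and
\[ \nu(U>5L)\le\delta_0\int\Theta(U/L)\,d\nu\qquad\text{for all }L\ge L_0, \]
then $\int U^{\gamma p}\,d\nu\le2(5L_0)^{\gamma p}\int1\,d\nu$.
\end{lem}

\begin{proof}
With $q=\gamma p$ we have $\int_0^\infty L^{q-1}\Theta(U/L)\,dL=2U^q/\gamma$. Hence
\[ \int U^q\,d\nu=5^qq\int_0^\infty L^{q-1}\nu(U>5L)\,dL\le(5L_0)^q\int1\,d\nu+2p5^q\delta_0\int U^q\,d\nu. \]
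Take $\delta_0=1/(4p5^q)$.
\end{proof}

\section{Global existence at critical growth}\label{s.global}

In this section we assume that, for some $\lambda,\sigma>0$, $\beta>1$ and $R\ge1$:
\begin{itemize}
\item[(F)] $f(t,\omega,x,z)\sgn z\le-\lambda|z|^\beta$ whenever $|z|\ge R$;
\item[(G)] $|g(t,\omega,x,z)|\le\sigma(|z|\vee R)^\gamma$ for all $z$.
\end{itemize}

\begin{thm}\label{t.global}
Assume (W), (A), (F) and (G).
\begin{enumerate}
\item For every $p>(d+2)/\kappa$ there is $c_p=c(p,d,\alpha,\gamma,K)>0$ such that, if $\beta=\beta_c$ and $\sigma\le c_p\lambda^\kappa$, the solution of \eqref{SRD} is global and
\[ \E\sup_{t\le T}\|u(t)\|^p\le C\big(1+\E\|\xi\|^{p+(d+2)(\beta-1)/2}\big). \]
\item If $\beta>\beta_c$, the solution is global and, for all $p>0$,
\[ \E\sup_{t\le T}\|u(t)\|^p\le C(1+\E\|\xi\|^p). \]
\end{enumerate}
The constants $C$ do not depend on $\xi$.
\end{thm}

Every $\beta>1$ exceeds $\beta_c$ when $\gamma$ is close to $1$. So (2) covers noise coefficients of linear growth, with a moment estimate of the form given in \cite{KvN}. Global existence in (2) is the analogue of \cite{Sa22} under (A); the main point is (1). The only property of the noise used in the proof is Lemma \ref{l.H}(1). The theorem therefore holds for any covariance whose modulus is at most $|x-y|^{-\alpha}$, including $\alpha=0$.

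We shall use the following maximum principle. For a different use of the maximum principle to obtain bounds of this kind, see Moinat and Weber \cite{MW}.

\begin{lem}\label{l.max}
Let $\mu>0$ and $L\ge\|\xi\|$. Let $F$ be bounded and measurable, and let $u,z$ be continuous on $[0,t_0]\times\overline\OO$, with
\[ u(t)=e^{-\mu t}S(t)\xi+\int_0^te^{-\mu(t-s)}S(t-s)F(s)\,ds+z(t). \]
If $F\sgn u\le0$ on $\{|u|>L\}$ and $h\ge|z|$ is $\mu$-excessive, then $|u|\le L+2h$.
\end{lem}

\begin{proof}
Let $w=u-z$, and suppose that $w-h-L$ has a positive maximum $m$, attained at $(t,x)$. Then $t>0$. Near $(t,x)$ we have $u\ge w-h>L$, and hence $F\le0$. By the Gaussian bound, as $\delta\downarrow0$,
\[ w(t,x)\le e^{-\mu\delta}[S(\delta)w(t-\delta)](x)+o(\delta)\le h(t,x)+e^{-\mu\delta}(L+m)+o(\delta). \]
Thus $L+m\le e^{-\mu\delta}(L+m)+o(\delta)$, which is impossible. So $u\le L+2h$, and the same argument applies to $-u$.
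\end{proof}

\begin{proof}[Proof of Theorem \ref{t.global}]
By conditioning on the events $\{m-1\le\|\xi\|<m\}$ we may assume that $\|\xi\|\le m$, provided we prove the estimates with $m$ in place of $\|\xi\|$. By Jensen's inequality it then suffices to prove (2) for large $p$. Fix $p>(d+2)/\kappa$, and note that $p-1>2/\kappa$.

\emph{Step 1} -- Suppose that (F) holds with exponent $\beta_c$. Put $L_0=m\vee R$ and $U=|u|\vee R$. For $n>m$, let $\nu$ be the restriction of $\P\otimes dt\otimes dx$ to $\{t<\tau_n\wedge T\}$. Fix $L\ge L_0$, put $\mu=\lambda L^{\beta_c-1}$, and split $g(u)\one_{\{t<\tau_n\}}=\phi_++\phi_-$, where $\phi_+$ is supported on $\{U\le L\}$ and $\phi_-$ on $\{U>L\}$. Let $h_\pm$ be the majorant of $Z_\mu\phi_\pm$ given by Lemma \ref{l.Z}(1) with exponent $p\pm1$.

Writing $A=(A-\mu)+\mu$, we see that Lemma \ref{l.max} applies on $[0,\tau_n\wedge T]$ with $F=f(u)+\mu u$. It gives $|u|\le L+2h_++2h_-$. Since $\mu^{-\kappa}=\lambda^{-\kappa}L^{1-\gamma}$, Chebyshev's inequality yields
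\[ \nu(U>5L)\le\sum_\pm L^{-(p\pm1)}\|h_\pm\|_{p\pm1}^{p\pm1}\lesssim\sum_\pm(\sigma\lambda^{-\kappa})^{p\pm1}\int\Theta(U/L)\,d\nu. \]
If $\sigma\lambda^{-\kappa}\le c_p$ and $c_p$ is small enough, Lemma \ref{l.absorb} gives
\begin{equation}\label{Ubound}
\int U^{\gamma p}\,d\nu\le2T|\OO|(5L_0)^{\gamma p}.
\end{equation}
If $\beta>\beta_c$, then after enlarging $R$ condition (F) holds with exponent $\beta_c$ and an arbitrarily large $\lambda$. So \eqref{Ubound} holds in this case too.

\emph{Step 2} -- Let $\mu=\lambda L_0^{\beta-1}$, with the original $\lambda$ and $\beta$. Apply Lemma \ref{l.max} with $L=L_0$ and the constant function $h=\sup_{t\le T}\|Z_\mu(g(u)\one_{[0,\tau_n)})(t)\|$. By Lemma \ref{l.Z}(2) and \eqref{Ubound},
\[ \E\sup_{t\le\tau_n\wedge T}\|u(t)\|^p\le C\big(L_0^p+L_0^{p(\gamma-\kappa(\beta-1))+(d+2)(\beta-1)/2}\big), \]
with $C$ independent of $n$ and $m$. Hence $\P(\tau_n\le T)\to0$. The number $\gamma-\kappa(\beta-1)$ equals $1$ if $\beta=\beta_c$. It is less than $1$ if $\beta>\beta_c$, and then the last exponent is at most $p$ for large $p$. Both estimates follow on letting $n\to\infty$.
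\end{proof}

\section{Explosion}\label{s.expl}

In this section $f$ and $g$ depend only on $z$. For some $C_0\ge1$ and all $z\ge0$ we assume:
\begin{itemize}
\item[(F$'$)] $-C_0(z+z^\beta)\le f(z)\le0$, where $1\le\beta<\beta_c$;
\item[(G$'$)] $C_0^{-1}z^\gamma\le g(z)\le C_0z^\gamma$.
\end{itemize}
Implied constants may now also depend on $C_0$. We assume that $k$ is symmetric. Then $S$ is contractive on $L^1(\OO)$, and by Lemma \ref{l.comp} nonnegative initial values give nonnegative solutions.

\begin{thm}\label{t.expl}
Assume (W), (A) with a symmetric kernel, (F$'$) and (G$'$), and let $\gamma>\gamma_c$. Let $0\le\varphi\in B$ with $\|\varphi\|=1$. For all sufficiently large $\ell$, the solution with $\xi=\ell\varphi$ satisfies $\P(\tau\le\ell^{1-\beta_c})>0$.
\end{thm}

For $f=0$ this proves the conjecture in \cite{SZ25}. The hypothesis $\gamma>\gamma_c$ enters through the identity
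\begin{equation}\label{q0}
\beta_c-q_0=\frac{\alpha}{2\kappa}(\gamma-\gamma_c),
\end{equation}
with $q_0$ as in Lemma \ref{l.H}.

The proof rests on the next lemma. Testing against a backward heat kernel, and bounding the quadratic variation from below by Jensen's inequality, is an idea from \cite{MS,Mu00}. The function $\Psi$ below is the classical expression for the mean of the strict local martingale $dV=V^\gamma\,dw$; see \cite{DS}.

\begin{lem}\label{l.loss}
There is a continuous increasing $\psi:[0,\infty)\to[0,1)$, positive on $(0,\infty)$ and depending only on $d,\alpha,\gamma,K,C_0$, with the following property. If $u\ge0$ is a global solution, $0\le t<t+s\le T$, and $V=[S(s)u(t)](x)$, then
\[ \E[u(t+s,x)\mid\F_t]\le V\big(1-\psi(s^{b/2}V)\big). \]
\end{lem}

\begin{proof}
The process $V_r=[S(t+s-r)u(r)](x)$, $t\le r\le t+s$, is continuous and nonnegative, and runs from $V$ to $u(t+s,x)$. By the mild formulation and $f\le0$, it is a local martingale plus a nonincreasing process. By Lemma \ref{l.H}(2),
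\[ d\langle V\rangle_r\ge c(t+s-r)^{-\alpha/2}V_r^{2\gamma}\,dr=-V_r^{2\gamma}\theta'(r)\,dr,\qquad\theta(r):=\frac{c}{2\kappa}(t+s-r)^{2\kappa}. \]
Let $m=\gamma-1$, let $Q$ be the distribution function of the Gamma law with shape $1/(2m)$, and put
\[ \Psi(\theta,v):=v\,Q\Big(\frac1{2m^2\theta v^{2m}}\Big),\qquad\Psi(\theta,0):=0. \]
This function is smooth on $(0,\infty)\times[0,\infty)$. Using $zQ''(z)=(\frac1{2m}-1-z)Q'(z)$ one checks that $\Psi_\theta=\frac12v^{2\gamma}\Psi_{vv}$. As $\Psi_\theta\le0$, the function $\Psi(\theta,\cdot)$ is concave. Being nonnegative, it is also nondecreasing.

By It\^o's formula, $\Psi(\theta(r),V_r)$ is a nonnegative local supermartingale on $[t,t+s)$. It tends to $u(t+s,x)$ as $r\uparrow t+s$. Fatou's lemma gives $\E[u(t+s,x)\mid\F_t]\le\Psi(\theta(t),V)$. Since $s^{2\kappa}V^{2m}=(s^{b/2}V)^{2m}$, we may take $\psi(w)=1-Q(\kappa/(cm^2w^{2m}))$.
\end{proof}

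\begin{proof}[Proof of Theorem \ref{t.expl}]
For large $\ell$ we may shrink $T$ to $T=\ell^{1-\beta_c}$. Suppose that $u$ is global on $[0,T]$. Put $M=\int\xi$. Let $\nu=\P\otimes dt\otimes dx$ on $\Omega\times(0,T)\times\OO$, and let $\nu_n$ be its restriction to $\{t<\tau_n\}$. No constant below depends on $\ell$ or $n$.

\emph{Step 1} -- Let $\eps\in(0,1)$, $L\ge\ell$ and $s=(\eps/L)^{\beta_c-1}$. Then
\begin{equation}\label{sL}
s<T,\qquad s^{b/2}L=\eps,\qquad s^\kappa L^{\gamma-1}=\eps^{\gamma-1}.
\end{equation}
By Lemma \ref{l.loss} and contractivity on $L^1$, the function $m(t)=\E\int u(t)$ is nonincreasing, and
\[ m(t)-m(t+s)\ge\psi(\eps)L\,\E\big|\{x:[S(s)u(t)](x)>L\}\big|. \]
The integral of the left-hand side over $0<t<T-s$ is at most $sM$. Therefore
\begin{equation}\label{flux}
\nu\big(t>s,\ S(s)u(t-s)>L\big)\le\frac{sM}{\psi(\eps)L}=C_\eps ML^{-\beta_c}.
\end{equation}

\emph{Step 2} -- We claim that
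\[ N:=\sup_{L>0}L^{\beta_c}\nu_n(u>L)\lesssim M. \]
Note that $N<\infty$, because $u\le n$ before $\tau_n$. Integrating the distribution function gives
\begin{equation}\label{tails}
\int_{\{u>L\}}u^q\,d\nu_n\lesssim NL^{q-\beta_c}\quad(q<\beta_c),\qquad
\int_{\{u\le L\}}u^q\,d\nu_n\lesssim NL^{q-\beta_c}\quad(q>\beta_c).
\end{equation}
For $L\le3\ell$ we have $L^{\beta_c}\nu_n(u>L)\le L^{\beta_c-1}TM\lesssim M$.

Now let $L\ge\ell$ and take $s$ as in Step 1. For fixed $(t,x)$, put $t_0=(t-s)_+$ and $V_r=[S(t-r)u(r)](x)$ for $t_0\le r\le t$. If $t\le s$, then $V_{t_0}\le\ell\le L$. So the set where $V_{t_0}>L$ is controlled by \eqref{flux}. Let $\varrho$ be the first time at which $V_r\ge3L$, or $t$ if there is none. Let $I_1$ and $I_2$ be the integrals over $[t_0,\varrho\wedge\tau_n]$, with respect to $W$, of
\[ k_{t-r}(x,\cdot)g(u(r))\one_{\{u(r)\le L\}}\qquad\text{and}\qquad k_{t-r}(x,\cdot)g(u(r))\one_{\{u(r)>L\}}. \]
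Suppose that $t<\tau_n$, $V_{t_0}\le L$ and $u(t,x)>3L$. Since $f\le0$, we then have $I_1+I_2\ge2L$.

Fix $p\ge2$ with $\gamma p>\beta_c$. By \eqref{Lp}, \eqref{tails} and \eqref{sL},
\[ \nu(I_1\ge L)\lesssim L^{-p}s^{\kappa p}NL^{\gamma p-\beta_c}=\eps^{p(\gamma-1)}NL^{-\beta_c}. \]
Since $V_r\le3L$ before $\varrho$, Lemma \ref{l.H}(3) with $\rho=k_{t-r}(x,\cdot)$ gives
\[ \E I_2^2\lesssim L^{1-\alpha/d}\,\E\int_{t_0}^t(t-r)^{-\alpha/2}\big[S(t-r)(u(r)^{q_0}\one_{\{u(r)>L\}})\big](x)\one_{\{r<\tau_n\}}\,dr. \]
By \eqref{q0} we have $q_0<\beta_c$. Integrating over $(t,x)$ and using \eqref{tails}, we obtain
\[ \nu(I_2\ge L)\lesssim L^{-1-\alpha/d}s^{2\kappa}NL^{q_0-\beta_c}=\eps^{2(\gamma-1)}NL^{-\beta_c}. \]
These bounds and \eqref{flux} estimate $\nu_n(u>3L)$. Altogether, $N\le C_\eps'M+C\eps^{2(\gamma-1)}N$ with $C$ independent of $\eps$. The claim follows by fixing $\eps$ small.

Splitting at the level $\ell$, using \eqref{tails} and letting $n\to\infty$, we conclude that
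\begin{equation}\label{Lq}
\int u^q\,d\nu\lesssim\ell^{q-1}TM+M\ell^{q-\beta_c}=2M\ell^{q-\beta_c},\qquad1\le q<\beta_c.
\end{equation}

\emph{Step 3} -- Put $\rho_r=S(T-r)\one$, so that $0\le\rho_r\le1$, and let $X_r=\int\rho_ru(r)$. This is a semimartingale with drift $\int\rho_rf(u(r))\le0$. By Lemma \ref{l.H}(3),
\[ d\langle X\rangle_r\lesssim X_r^{1-\alpha/d}\Big(\int u(r)^{q_0}\Big)\,dr. \]
It\^o's formula and \eqref{Lq} give
\[ \sup_n\E(1+X_{T\wedge\tau_n})^{1+\alpha/d}\le(1+M)^{1+\alpha/d}+C\int u^{q_0}\,d\nu<\infty. \]
Hence the variables $X_{T\wedge\tau_n}$ are uniformly integrable. By (F$'$) and \eqref{Lq},
\[ X_0-\E X_T=-\int\rho f(u)\,d\nu\lesssim M\ell^{\beta-\beta_c}=o(\ell)\qquad(\ell\to\infty). \]
On the other hand $T^{b/2}\ell=1$, so Lemma \ref{l.loss} with $t=0$ and $s=T$ gives
\[ X_0-\E X_T\ge\ell\int S(T)\varphi\cdot\psi(S(T)\varphi)\,dx=\ell\Big(\int\varphi\,\psi(\varphi)\,dx+o(1)\Big). \]
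The last integral is positive. For large $\ell$ the two estimates contradict each other.
\end{proof}

\section{The threshold for the Laplacian}\label{s.threshold}

In this section $A$ is the Dirichlet Laplacian, time runs through $[0,\infty)$, and $(\F_t)$ is the augmented filtration of $W$. We consider
\begin{equation}\label{model}
du=(\Delta u-\lambda u^\beta)\,dt+u^\gamma\,dW,\qquad u(0)=\xi\ge0.
\end{equation}

\begin{thm}\label{t.main}
Assume (W). For every $\gamma>\gamma_c$ there is $\lambda_c=\lambda_c(d,\alpha,\gamma)\in(0,\infty)$ such that the following holds for all $\gamma>1$, $\beta\ge1$ and $\lambda\ge0$, every bounded Lipschitz domain $\OO$, and every nonzero $0\le\xi\in C_0(\OO)$.
\begin{enumerate}
\item Suppose that $\gamma>\gamma_c$, and that $\lambda=0$, or $\beta<\beta_c$, or $\beta=\beta_c$ and $\lambda<\lambda_c$. Then the solution of \eqref{model} satisfies $\P(\tau\le t)>0$ for all $t>0$.
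\item In all other cases the solution is global.
\end{enumerate}
\end{thm}

We shall show that explosion follows from a condition involving only bounded solutions, and that it also implies this condition. Such a condition survives small changes of the coefficients. This is the strategy by which Bezuidenhout and Grimmett \cite{BeG} proved that the critical contact process dies out. Here the independent trials that it requires will be separated in time.

\subsection{Scaling and concentration}

Call $(f,g)$ \emph{admissible} if $f$ and $g$ are locally Lipschitz functions of $z$ that vanish at $0$. All initial values are nonnegative, and solutions are extended by zero outside their domains. By Lemma \ref{l.comp}, solutions are nonnegative and increase with $f$, the initial value and the domain. We use this freely, also for solutions started at a later time.

For a function $\varphi$ on $\R^d$ put $\varphi_{y,r}(x):=r^{-b}\varphi((x-y)/r)$. If $u$ solves \eqref{SRD}, then $r^bu(t_0+r^2t,y+rx)$ solves it on the rescaled domain with coefficients
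\[ f_r(z)=r^{b\beta_c}f(r^{-b}z),\qquad g_r(z)=r^{b\gamma}g(r^{-b}z). \]
The new noise has the law of $W$ and is independent of $\F_{t_0}$. The \emph{model pair} $(-\lambda z^{\beta_c},z^\gamma)$ is invariant under this scaling, and we call the corresponding solutions \emph{model solutions}.

We say that $\lambda\ge0$ is \emph{explosive} if some model solution with a deterministic initial value explodes with positive probability. By comparison and scaling, there are then $0\le\varphi\in C_c(D_1)$ and $T_0<\infty$ such that the model solution in $D_1$ started from $\varphi$ satisfies
\begin{equation}\label{pi0}
\pi_0:=\P(\tau\le T_0)>0.
\end{equation}

For a solution $v$ on a fixed ball with initial value $\psi$, Lemma \ref{l.Z}(2) and stopping show that
\begin{equation}\label{short}
\lim_{\delta\downarrow0}\P\Big(\sup_{t\le\delta}\|v(t)-S(t)\psi\|>\eta\Big)=0,\qquad\eta>0.
\end{equation}
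This is uniform over bounded sets of initial values and locally uniformly bounded families of admissible pairs.

\begin{lem}\label{l.conc}
There is $\eps=\eps(d,\alpha,\gamma)\in(0,1)$ with the following property. Let $u$ be a model solution in $D_1$ started from $\varphi$, and let $r_0>0$. Almost surely on $\{\tau<\infty\}$, there are $t<\tau$, $y\in\R^d$ and $r<r_0$ with
\begin{equation}\label{conc}
\frac1{|D(y,r)|}\int_{D(y,r)}\big(r^bu(t,x)\wedge1\big)\,dx>\eps.
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho$ be the infimum of the times $t<\tau$ at which \eqref{conc} holds for some $y$ and some $r<r_0$. This is a stopping time. Fix $T$ and $p>(d+2)/\kappa$, and let $\nu$ be the restriction of $\P\otimes dt\otimes dx$ to $\{t<\varrho\wedge\tau_n\wedge T\}$. By the Gaussian bound, before $\varrho\wedge\tau$ we have
\[ S(r^2)(u(t)\wedge r^{-b})\le\eps'r^{-b},\qquad r<r_0, \]
where $\eps'=C_d\eps$. We take $\eps'<1$.

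Let $L\ge L_0:=\|\varphi\|+r_0^{-b}$. Define $r<r_0$ by $\eps'r^{-b}=L$, and put $s=r^2$. Then $s^\kappa L^{\gamma-1}=(\eps')^{\gamma-1}$. As the drift is nonpositive, for $t<\varrho\wedge\tau_n$ we have
\[ u(t)\le L+\one_{\{t>s\}}S(s)\big[(u\one_{\{u>L/\eps'\}})(t-s)\big]+Z\big[\one_{(0,s)},u^\gamma\one_{[0,\varrho\wedge\tau_n)}\big](t). \]
Split the stochastic integral according to $u\le L$ and $u>L$, and apply \eqref{Lp} with exponents $p+1$ and $p-1$ respectively. Since $u/L\le\eps'\Theta(u/L)$ on $\{u>L/\eps'\}$, Chebyshev's inequality gives
\[ \nu(u>5L)\lesssim\big(\eps'+(\eps')^{(\gamma-1)(p-1)}\big)\int\Theta(u/L)\,d\nu. \]
For small $\eps$, Lemma \ref{l.absorb} bounds $\int u^{\gamma p}\,d\nu$ uniformly in $n$. By Lemma \ref{l.Z}(2), $\E\sup_{t\le\varrho\wedge\tau_n\wedge T}\|u(t)\|^p$ is then bounded uniformly in $n$. Hence $\P(\tau\le T,\ \varrho=\infty)=0$.
\end{proof}

\begin{lem}\label{l.grow}
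Let $(f,z^\gamma)$ be admissible, and let $v$ be the solution on a ball with initial value $\psi$, where $0\le\psi\le\eta$ and $\eta>0$. For every $N>\eta$ and all sufficiently small $\delta>0$,
\[ \P\big(\tau>\delta\text{ and }v(\delta)>N\text{ on }\{\psi=\eta\}\big)>0. \]
\end{lem}

\begin{proof}
Choose $h>0$ such that the flow $Y(\theta,z)$ of the equation $Y'=hY^\gamma$ satisfies $Y(1,\eta)=N+1$. Put $y(t,x)=Y(t/\delta,\psi(x))$ for $t\le\delta$. If $\chi\in C_c^\infty(\R^d)$ equals $1$ on the ball, then $\phi\mapsto\int\chi\phi$ is bounded on $H$, by Plancherel's theorem. By Girsanov's theorem, $\widetilde W=W-(h/\delta)\chi\,dt\,dx$ therefore has the law of $W$ on $[0,\delta]$ under an equivalent measure. The function $v$ solves the equation driven by $\widetilde W$ with the additional drift $(h/\delta)v^\gamma$.

The functions $\psi$ and $y(t)^\gamma$ lie in a compact subset of $B$ that does not depend on $\delta$. On this set $S(t)\to I$ uniformly as $t\downarrow0$. Thus, until $\|v\|$ reaches $N+2$,
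\[ \|v(t)-y(t)\|\le o(1)+\frac C\delta\int_0^t\|v(s)-y(s)\|\,ds+\|\widetilde Z(t)\|,\qquad t\le\delta, \]
where $\widetilde Z$ is the stochastic convolution with the stopped integrand. By Lemma \ref{l.Z}(2) and Gronwall's lemma, the probability under the new measure that $\sup_{t\le\delta}\|v(t)-y(t)\|<1$ tends to $1$ as $\delta\downarrow0$.
\end{proof}

\subsection{Stability of explosion}

The next proposition says that an exploding solution reproduces any prescribed profile at a small scale, and that nearby equations do so as well.

\begin{prop}\label{p.repro}
Let $\lambda$ be explosive, with $\varphi,T_0,\pi_0$ as in \eqref{pi0}. Let $0\le\Phi\in C_c(D_2)$ and $r_0\in(0,\frac14)$. There are $N,\eta>0$ and a finite set $\TT$ of triples $(t,y,r)$, with $t\le T_0+1$, $r\le r_0$ and $D(y,2r)\subseteq D_2$, such that the following holds. If $(f,g)$ is admissible and
\[ |f(z)+\lambda z^{\beta_c}|+|g(z)-z^\gamma|\le\eta\qquad(0\le z\le N), \]
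then the solution in $D_2$ started from $\varphi$ satisfies
\[ \P\big(u(t)\ge\Phi_{y,r}\text{ for some }(t,y,r)\in\TT\big)\ge\pi_0/2. \]
\end{prop}

\begin{proof}
Fix $\chi\in C_c(D_2)$ with $\one_{D_1}\le\chi\le1$, and let $\eps$ be as in Lemma \ref{l.conc}.

\emph{Step 1} -- Put $\eta_1=2^{-d-4}\eps$. There are $\delta_1,\delta_2,\varrho\in(0,\frac12)$, a constant $c>0$ and a finite set $\Sigma\subseteq D_2$ with the following two properties.
\begin{itemize}
\item[(a)] Let $\psi\in C_c(D_2)$ satisfy $0\le\psi\le1$ and $\int_{D_1}\psi\ge\frac\eps2|D_1|$. With probability at least $\frac12$, the model solution in $D_3$ started from $\psi$ survives until time $\delta_1$, and then exceeds $\eta_1$ on $D(\zeta,2\varrho)$ for some $\zeta\in\Sigma$.
\item[(b)] With probability at least $2c$, the model solution in $D(\zeta,2\varrho)$ started from $\eta_1\chi((\cdot-\zeta)/\varrho)$ survives until time $\delta_2$, and then strictly exceeds $\Phi_{\zeta,\varrho/2}$ on the support of this function.
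\end{itemize}
To prove (a), note that $S(\delta)\one_{D_2}\ge\frac12$ on $D_1$ for small $\delta$. By symmetry, $\int_{D_2}S(\delta)\psi\ge\frac\eps4|D_1|$, so $\sup_{D_2}S(\delta)\psi\ge4\eta_1$. By \eqref{short}, we can fix such a $\delta=\delta_1$ for which the solution is within $\eta_1$ of $S(\delta_1)\psi$ with probability at least $\frac12$, for every $\psi$. The functions $S(\delta_1)\psi$ are equicontinuous. Hence there are $\varrho$ and a finite net $\Sigma$ such that each of them exceeds $2\eta_1$ on some $D(\zeta,2\varrho)$ with $\zeta\in\Sigma$. This gives (a). Property (b) follows from Lemma \ref{l.grow} and translation invariance.

\emph{Step 2} -- Let $u_*$ be the model solution in $D_1$ started from $\varphi$, and let $i\ge1$. By Lemma \ref{l.conc} and continuity, there are finitely many deterministic triples $(t_{ij},y_{ij},r_{ij})$, with $t_{ij}\le T_0$ and $r_{ij}<r_0/i$, such that with probability at least $\pi_0-1/i$ one of them has $t_{ij}<\tau$ and satisfies \eqref{conc}. We may assume that $D(y_{ij},r_{ij})$ meets $D_1$, so that $D(y_{ij},3r_{ij})\subseteq D_2$. Order the triples by time, and let $E_{ij}\in\F_{t_{ij}}$ be the event that the $j$th is the first one with this property.

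On $E_{ij}$ we run a trial in the coordinates obtained by rescaling at $(t,y,r)=(t_{ij},y_{ij},r_{ij})$. Start the solution in (a) from
\[ \psi=\chi\cdot\big((r^bu_*(t,y+r\,\cdot)\wedge1)-\tfrac\eps2\big)_+. \]
If it succeeds, select the first suitable $\zeta$ and start the solution in (b) at the rescaled time $\delta_1$. Both solutions are driven by the rescaling of $W$. Let $G_{ij}\subseteq E_{ij}$ be the event that both succeed. With $t'_{ij}=t_{ij}+r_{ij}^2(\delta_1+\delta_2)$,
\[ G_{ij}\in\F_{t'_{ij}},\qquad\P(G_{ij}\mid\F_{t_{ij}})\ge c\one_{E_{ij}}. \]

We claim that $G=\bigcup_{i,j}G_{ij}$ has probability at least $\pi_0$. The martingale $m_t=\P(G\mid\F_t)$ is continuous, because the filtration is Brownian. Let $\omega_i$ be its largest oscillation over subintervals of $[0,T_0+1]$ of length $i^{-2}$. Then $\E\omega_i\to0$. On $G_{ij}$ we have $m_{t'_{ij}}=1$, and hence $1-m_{t_{ij}}\le\omega_i$. Therefore
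\[ c\,\P(E_{ij}\setminus G)=c\,\E\big[(1-m_{t_{ij}})\one_{E_{ij}}\big]\le\E\big[(1-m_{t_{ij}})\one_{G_{ij}}\big]\le\E[\omega_i\one_{E_{ij}}]. \]
For fixed $i$ the events $E_{ij}$ are disjoint. Summing over $j$ gives $\P(G)\ge\pi_0-1/i-\E\omega_i/c$, and the claim follows.

Choose finitely many $G_{ij}$ whose union has probability greater than $\pi_0/2$. Let $\TT$ consist of the corresponding triples $(t'_{ij},\,y_{ij}+r_{ij}\zeta,\,r_{ij}\varrho/2)$, $\zeta\in\Sigma$.

\emph{Step 3} -- Let $(f_n,g_n)$ be admissible pairs converging to the model pair, locally uniformly on $[0,\infty)$. Let $u_n$ be the corresponding solutions in $D_2$ started from $\varphi$. Call an $\F_t$-measurable function $\psi\ge0$ a \emph{minorant} at time $t$ on $E\in\F_t$ if
\[ \P(E\cap\{u_n(t)\not\ge\psi\})\to0. \]

Minorants propagate in the following way. Let $\psi$ be a bounded minorant at time $t$ on $E$, and let $v$ be the model solution in a ball $D\subseteq D_2$ started from $\psi$ at time $t$. Let $t'>t$, and let $\psi'\ge0$ be $\F_{t'}$-measurable and continuous, with compact support in $D$. Then $\psi'$ is a minorant at time $t'$ on the part of $E$ where $v$ survives until $t'$ and $v(t')>\psi'$ on $\supp\psi'$. Indeed, let $v_n$ be defined like $v$, with coefficients $(f_n,g_n)$. On $\{u_n(t)\ge\psi\}$ we have $u_n(t')\ge v_n(t')\ge0$. By Lemma \ref{l.cont}, $\|v_n(t')-v(t')\|\to0$ in probability on the event that $v$ survives.

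Apply this three times: to $u_*$, and to the two solutions of the trial. For the first application, note that $\psi_{y,r}$ has compact support in $D_1$ and that $u_*(t)>\psi_{y,r}$ there. We find that $\Phi_{y_{ij}+r_{ij}\zeta,\,r_{ij}\varrho/2}$ is a minorant at time $t'_{ij}$ on the part of $G_{ij}$ where $\zeta$ was selected. Thus
\[ \liminf_{n\to\infty}\P\big(u_n(t)\ge\Phi_{y,r}\text{ for some }(t,y,r)\in\TT\big)>\pi_0/2. \]
The set $\TT$ does not depend on the sequence $(f_n,g_n)$. If the assertion failed for $N=n$ and $\eta=1/n$ for every $n$, we would obtain a sequence contradicting this inequality.
\end{proof}

Let $\CC(\lambda,\eta)$ be the set of locally Lipschitz $f$ with $f(0)=0$ and
\[ |f(z)+\lambda z^{\beta_c}|\le\eta(1+z^{\beta_c}),\qquad z\ge0. \]
This set is mapped into itself by $f\mapsto f_r$ for $r\le1$.

\begin{prop}\label{p.open}
Let $\lambda$ be explosive, with $\varphi,T_0,\pi_0$ as in \eqref{pi0}, and put $T_1=T_0+2$. There is $\eta>0$ such that, for every $f\in\CC(\lambda,\eta)$, the solution in $D_2$ with coefficients $(f,z^\gamma)$ started from $\varphi$ satisfies $\P(\tau\le T_1)\ge\pi_0/4$.
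\end{prop}

\begin{proof}
All solutions in this proof have noise coefficient $z^\gamma$. Choose $J$ with $(1-\pi_0/4)^J\le\frac14$, and choose $0\le\widetilde\varphi\in C_c(D_2)$ with $\widetilde\varphi>\varphi$ on $\supp\varphi$. By \eqref{short} there is $t_0>0$ such that, for all $f\in\CC(\lambda,1)$, the solution in $D_2$ started from $\widetilde\varphi$ stays above $\varphi$ on $[0,t_0]$ with probability at least $1-1/(4J)$. For $1\le j\le J$ put
\[ r_j=\vartheta^{J-j},\qquad s_j=T_1(r_1^2+\dots+r_j^2),\qquad s_0=0, \]
where $\vartheta\in(0,1)$ is so small that $s_{j-1}\le t_0r_j^2$ for all $j$ and $s_J\le2T_1$. Let
\[ \Phi:=\max_{1\le j\le J}\widetilde\varphi_{0,r_j}. \]
Choose $r_0<\frac14$ with $r_0^{-b}\ge2$ and $2T_1r_0^2\le1$. Finally, choose $\eta\le1$ so small that Proposition \ref{p.repro}, with this $\Phi$ and $r_0$, applies to all $f\in\CC(\lambda,\eta)$.

For solutions $u$ in $D_2$ started from $\varphi$, define
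\[ \pi(L):=\inf_{f\in\CC(\lambda,\eta)}\P\Big(\sup_{t\le T_1}\|u(t)\|>L\Big). \]
We have $\pi(L)=1$ for $L<\|\varphi\|$. It therefore suffices to prove that $\pi(L)\ge\pi_0/4$ implies $\pi(2L)\ge\pi_0/4$.

Suppose that $\pi(L)\ge\pi_0/4$. Let $w$ be the solution in $D_2$ started from $\Phi$, for some $f\in\CC(\lambda,\eta)$. It dominates the solution in $D_{2r_j}$ started from $\widetilde\varphi_{0,r_j}$. By scaling and the choice of $t_0$, with probability at least $\frac34$ we have
\begin{equation}\label{persist}
w(s_{j-1})\ge\varphi_{0,r_j}\qquad\text{for all }1\le j\le J.
\end{equation}
Let $F_j$ be the event that the solution in $D_{2r_j}$, started from $\varphi_{0,r_j}$ at time $s_{j-1}$, exceeds $L$ by time $s_j$. By scaling, $\P(F_j)\ge\pi(L)$. The events $F_j$ depend on the noise in disjoint time intervals, so they are independent, and $\P(\bigcup_jF_j)\ge\frac34$. If \eqref{persist} holds and some $F_j$ occurs, then $w$ exceeds $L$ by time $s_J$. Hence
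\begin{equation}\label{half}
\P\Big(\sup_{t\le2T_1}\|w(t)\|>L\Big)\ge\tfrac12.
\end{equation}

Now let $u$ start from $\varphi$. Order the triples of $\TT$ by time, and condition on the event that $(t,y,r)$ is the first one with $u(t)\ge\Phi_{y,r}$. This event belongs to $\F_t$. On it, $u$ dominates the solution in $D(y,2r)$ started from $\Phi_{y,r}$ at time $t$. By \eqref{half} applied to $f_r$, with conditional probability at least $\frac12$ this solution exceeds $r^{-b}L\ge2L$ by time $t+2T_1r^2\le T_1$. Summing over $\TT$ and using Proposition \ref{p.repro}, we get $\pi(2L)\ge\pi_0/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
\emph{Case 1}: $\gamma\le\gamma_c$, that is, $b\ge d$. By comparison it suffices to show that $\lambda=0$ is not explosive. This is known \cite{SZ25}, and it also follows quickly from the above. Suppose that $0$ is explosive. Apply Proposition \ref{p.repro} with $\int\Phi>2\pi_0^{-1}\int\varphi$, and take $f=0$ and $g(z)=(|z|\wedge N)^\gamma$. The solution is global, and $\int u(t)$ is a nonnegative supermartingale. Since $\int\Phi_{y,r}=r^{d-b}\int\Phi\ge\int\Phi$, the maximal inequality gives $\pi_0/2\le\int\varphi\big/\int\Phi$. This is a contradiction.

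\emph{Case 2}: $\gamma>\gamma_c$. The explosive values of $\lambda$ form an interval, by comparison. This interval contains $0$ by Theorem \ref{t.expl}. It is bounded by Theorem \ref{t.global}(1), since $K$ does not depend on $\OO$ or $T$. It has no largest element by Proposition \ref{p.open}, since $-(\lambda+\eta)z^{\beta_c}\in\CC(\lambda,\eta)$. Hence it equals $[0,\lambda_c)$ for some $\lambda_c\in(0,\infty)$. Together with Theorem \ref{t.global}(2), this proves (2).

To prove (1), let $f(z)=-\lambda z^\beta$. Put $\lambda'=\lambda$ if $\beta=\beta_c$, and $\lambda'=0$ otherwise. Then $\lambda'$ is explosive. Take $\varphi,T_1,\eta$ from Proposition \ref{p.open} for $\lambda'$. Since $f_r=r^{b(\beta_c-\beta)}f$, we have $f_r\in\CC(\lambda',\eta)$ for all small $r$. For such $r$, the solution in $D(y,2r)$ started from $\varphi_{y,r}$ explodes by time $T_1r^2$ with positive probability.

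Given $t>0$, choose $y$ with $\xi(y)>0$, and choose such an $r$ with $T_1r^2<t/2$ and $\xi>0$ on $\overline{D(y,2r)}\subseteq\OO$. Then $\xi$ dominates a small multiple of $\chi((\cdot-y)/r)$, with $\chi$ as in the proof of Proposition \ref{p.repro}. By Lemma \ref{l.grow} and comparison, $\P(u(\delta)\ge\varphi_{y,r})>0$ for some $\delta<t/2$. Restarting at time $\delta$ gives $\P(\tau\le t)>0$.
\end{proof}

\begin{rem}
The proof does not give the value of $\lambda_c$. For operators with variable coefficients, Theorems \ref{t.global} and \ref{t.expl} locate the critical exponent and give global existence on the critical line for large $\lambda$. We have not proved that such operators allow explosion on that line for small $\lambda$.
\end{rem}

\section{One-dimensional equations with space-time white noise}\label{s.1d}

We conclude with the equation considered in \cite[Section 5]{KvN}. Let $\OO=(0,1)$, let $W$ be space-time white noise, and let
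\[ Au=(a_2u')'+a_1u'+a_0u,\qquad a_0,a_1,a_2\in L^\infty(0,1),\qquad\operatorname{ess\,inf}a_2>0, \]
with Dirichlet or Neumann boundary conditions. After a constant is subtracted from $A$, condition (A) holds; see \cite[Section 5]{KvN} and \cite{Da}. This changes $f$ only by a linear term. Let $f$ be a polynomial in $z$ of degree $2k+1\ge3$, with bounded coefficients that may depend on $(t,x)$ and with leading coefficient at most $-\lambda<0$. In \cite{KvN}, global existence is proved for $g$ of linear growth. Since $\kappa=\frac14$, the equation $\beta_c=2k+1$ means $\gamma=1+k/2$. Theorems \ref{t.global} and \ref{t.main} give:

\begin{cor}
\begin{enumerate}
\item There is $c>0$, depending only on $A$, $k$ and $T$, such that the solution is global for every initial value provided
\[ \limsup_{|z|\to\infty}\ \sup_{t,x}\frac{|g(t,x,z)|}{|z|^{1+k/2}}\le c\lambda^{1/4}. \]
\item Let $A$ be the Dirichlet Laplacian, $f(z)=-\lambda z^{2k+1}$, $g(z)=|z|^\gamma$, and let $\xi\ge0$ be deterministic and nonzero. If $k=1$, explosion has positive probability if and only if $\gamma>\frac32$. If $k\ge2$, it has positive probability if and only if $\gamma>1+k/2$, or $\gamma=1+k/2$ and $\lambda<\lambda_c$.
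\end{enumerate}
\end{cor}

Thus the exponent in (1) is optimal for every $k\ge1$, and for $k\ge2$ the smallness condition cannot be dropped.

\appendix
\section{Comparison and continuous dependence}

The two lemmas below are variants of standard results, and we include proofs in the form needed. The first uses approximation by bounded generators, as in Shiga \cite{Sh}. The second is a version of the continuous dependence theorem of \cite{KvN} in which the Lipschitz constants of the approximating coefficients need not be uniformly bounded.

\begin{lem}\label{l.comp}
Let $S_1,S_2$ satisfy (A) on $\OO_1\subseteq\OO_2$, with symmetric kernels such that $k^1\le k^2$ on $\OO_1\times\OO_1$. Let $(f_1,g)$ and $(f_2,g)$ be admissible, with $f_1\le f_2$ on $[0,\infty)$. If $\xi_1,\xi_2\ge0$ and $\xi_1\le\xi_2$ on $\OO_1$, then almost surely the solutions are nonnegative and $u_1\le u_2$ on $\OO_1$ at all times.
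\end{lem}

\begin{proof}
By truncation we may assume that the coefficients are bounded and globally Lipschitz, and that the initial values are bounded.

Let $(e_j)\subseteq C_c^\infty(\R^d)$ be an orthonormal basis of $H$, and let $P_m$ be the projection onto the span of $e_1,\dots,e_m$. Replacing $W$ by $P_mW$ gives a noise of the form $\sum_{j\le m}h_j(x)\,dw_j(t)$, with bounded $h_j$ and independent Brownian motions $w_j$. Since the $P_m$ are contractions tending strongly to the identity, Lemma \ref{l.H}(1) and dominated convergence give
\[ \E\|u^m(t)-u(t)\|_{L^2}^2\le o(1)+C\int_0^t(t-s)^{-\alpha/2}\,\E\|u^m(s)-u(s)\|_{L^2}^2\,ds. \]
The term $o(1)$ is bounded and tends to $0$ for each $t$. Hence $u^m(t)\to u(t)$ in $L^2(\Omega\times\OO)$, and we may assume that the noise is finite-dimensional.

Next replace $A_i$ by the bounded operator $n(S_i(1/n)-I)$. The semigroups it generates are contractive on $L^2$ and converge strongly to $S_i$, so the solutions again converge, by the same argument. It remains to treat these bounded generators. For them, $u_i(\cdot,x)$ is a semimartingale for almost every $x$.

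Apply It\^o's formula to $(u_i)_-^2$ and integrate in $x$. The generator contributes a nonpositive term, because $S_i(1/n)$ is a positive contraction on $L^2$. The other terms are at most $C\|(u_i)_-\|_{L^2}^2$, because $f_i(0)=g(0)=0$. Gronwall's lemma gives $u_i\ge0$.

For $w=u_1-u_2$ on $\OO_1$, the inequalities $k^1\le k^2$ and $u_2\ge0$ give
\[ S_1(1/n)u_1-S_2(1/n)u_2\le S_1(1/n)w_+. \]
The same computation for $w_+^2$ shows that $w_+=0$.
\end{proof}

\begin{lem}\label{l.cont}
Let $(f_n,g_n)$ and $(f,g)$ be admissible, with $f_n\to f$ and $g_n\to g$ locally uniformly on $[0,\infty)$. Let $u_n$ and $u$ be the solutions for the Dirichlet Laplacian with the same domain and the same bounded nonnegative initial value. Then $\|u_n(t)-u(t)\|\to0$ in probability on $\{t<\tau\}$, where $\tau$ is the explosion time of $u$.
\end{lem}

\begin{proof}
Let $\varrho_n$ be the first time at which $\|u\|\ge R$ or $\|u_n-u\|\ge1$. For $p>(d+2)/\kappa$ put
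\[ e_n(t)=\E\sup_{s\le t\wedge\varrho_n}\|u_n(s)-u(s)\|^p. \]
Write $g_n(u_n)-g(u)=(g_n-g)(u_n)+g(u_n)-g(u)$, and similarly for $f$. Lemma \ref{l.Z}(2) gives $e_n(t)\le o(1)+C_R\int_0^te_n(s)\,ds$ on bounded time intervals. Thus $e_n(t)\to0$, which proves the assertion on $\{\sup_{s\le t}\|u(s)\|<R\}$. Now let $R\to\infty$.
\end{proof}

\end{document}
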